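# A short proof of the classification of strongly regular graphs of rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. H. Allen determined the strongly regular graphs that admit a non-affine primitive group of rank four. Starting from the same list of groups, we give a shorter proof whose calculations can all be done by hand. The distance-transitive actions are settled by adding two eigenvalues. The actions on nonsingular points reduce to dimension three or four. The remaining actions are settled by the traces of $A$ and $A^2$, where $A$ is an adjacency matrix.

## 1. Introduction

Throughout, $G$ is a non-affine primitive permutation group of rank four on a set $\Omega$ of size $v$, with socle $S$ and point stabiliser $H$. Strongly regular graphs are neither complete nor edgeless.

The graphs $NU_n(q)$ and $NO^\epsilon_{2m+1}(q)$ have as vertices the nonsingular points of a unitary space and the nonsingular points of type $\epsilon$ of an orthogonal space, respectively. Two points are adjacent when they span a tangent line. In $NO^{\epsilon,\perp}_{2m+1}(q)$ they are adjacent when orthogonal.

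**Theorem** (Allen [1, Theorem 1.2]). *Let $\Gamma$ be a $G$-invariant strongly regular graph on $\Omega$. After complementation if necessary, $\Gamma$ is a single self-paired orbital of $G$, and one of the following holds.*

1. *$G\trianglerighteq U_n(q)$ on nonsingular points, $q\in\{3,4\}$, $n\ge3$, and $\Gamma=NU_n(q)$.*
2. *$G\trianglerighteq\Omega_{2m+1}(5)$ on nonsingular points of type $\epsilon$, and $\Gamma$ is $NO^\epsilon_{2m+1}(5)$ or $NO^{\epsilon,\perp}_{2m+1}(5)$.*
3. *$G\trianglerighteq\Omega_7(q)$ on the cosets of $P_3$, and $\Gamma$ is the complement of the $O_8^+(q)$ polar graph.*
4. *$G\trianglerighteq G_2(q)$ on the cosets of $P_1$, and $\Gamma$ is the complement of the $O_7(q)$ polar graph.*
5. *$G\trianglerighteq PSp_6(q)$ on the cosets of $P_3$, $q$ is odd, and $\Gamma$ is the distance-3 graph of the dual polar graph.*
6. *$G\trianglerighteq G_2(q)$ on the cosets of $P_2$, $3\nmid q$, and $\Gamma$ is the distance-3 graph of the generalised hexagon $G_{2,2}(q)$.*
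7. *$S$, $S\cap H$ and the parameters of $\Gamma$ are in Table 1. Each parameter set there gives one graph, except that $(144,66,30,30)$ gives two.*

*All these graphs occur.*

**Table 1.**

| $S$ | $S\cap H$ | $(v,k,\lambda,\mu)$ |
|---|---|---|
| $A_6$ | $D_{10}$ | (36,10,4,2) |
| $A_7$ | $A_7\cap(S_3\times S_4)$ | (35,18,9,9) |
| $A_{10}$ | $A_{10}\cap(S_3\times S_7)$ | (120,63,30,36) |
| $L_2(8)^2$ | $D_{18}^2$ | (784,54,26,2), (784,243,82,72), (784,486,298,306) |
| $L_2(16)$ | $D_{34}$ | (120,68,40,36) |
| $L_3(4)$ | $P_{1,2}$ | (105,32,4,12) |
| $L_3(4)$ | $L_3(2)$ | (120,42,8,18) |
| $U_3(3)$ | $L_2(7)$ | (36,21,12,12) |
| $U_3(5)$ | $A_6.2$ | (175,72,20,36) |
| $P\Omega_8^+(3)$ | $\Omega_8^+(2)$ | (28431,3150,621,315), (28431,2880,324,288) |
| $G_2(3)$ | $SL_3(3).2$ | (378,117,36,36) |
| $G_2(4)$ | $SL_3(4).2$ | (2080,1008,480,496) |
| $G_2(5)$ | $SU_3(5).2$ | (7750,1575,300,325), (7750,3024,1148,1200) |
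| $G_2(8)$ | $SL_3(8).2$ | (131328,98112,73216,73536) |
| ${}^2F_4(2)'$ | $L_3(3).2$ | (1600,351,94,72) |
| $M_{11}$ | $S_5$ | (66,20,10,4) |
| $M_{12}$ | $L_2(11)$ | (144,22,10,2), (144,55,22,20), (144,66,30,30) |
| $M_{22}$ | $2^4{:}S_5$ | (231,30,9,3), (231,40,20,4) |
| $M_{23}$ | $M_{11}$ | (1288,792,476,504) |
| $J_2$ | $3.PGL_2(9)$ | (280,36,8,4), (280,135,70,60) |
| $Fi_{22}$ | $\Omega_8^+(2){:}S_3$ | (61776,1575,198,36), (61776,22400,8224,8064) |

### Previous work

The only earlier proof I know is Allen's. It takes the classification of rank four groups as given and then computes intersection numbers:

- for orthogonal groups, by character sums and trace conditions, in three separate cases;
- for unitary groups, product actions and flags, by separate counts;
- for the other parabolic actions, by a recurrence and computer algebra;
- for about forty exceptional actions, by constructing them in GAP. The largest has degree 23,113,728.

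### What is new

The proof below replaces these computations by three short lemmas.

- Lemma 1 treats the product actions of degree $d^3$, the actions on triples, all parabolic actions and nine exceptional actions with one linear test.
- Lemma 2 shows that strong regularity on nonsingular points can be decided in one small subspace. The same argument serves unitary and orthogonal spaces of either characteristic and either type. Every orthogonal case reduces to a question about $A_5$. This replaces all of Section 3 of [1], and the unitary counts.
- Lemma 3 treats the remaining actions from their subdegrees and character degrees. It leaves only three false candidates. The same equations prove the existence of the graphs on 1600, 28431 and 61776 vertices, which had been established by computer (see [1, 11]).

The ingredients are classical. Lemma 1 is a form of [7, Proposition 4.2.17], and Lemma 3 is Frame's identity [13]. The idea behind Lemma 2, that these schemes are controlled by low-dimensional ones, is due to Bannai, Shen, Song and Wei [4, 5].

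Like Allen, we assume the classification of the groups. We also quote standard intersection arrays, subdegrees, permutation characters and named graphs, and, once, the list of small rank three graphs. No lemma or computation proved in [1] is used.

## 2. The groups

The classification of non-affine primitive groups of rank four is due to Bannai [3], Cuypers [12], Vauhkonen [18], Praeger and Soicher [17], Muzychuk and Spiga [16], and Allen [2]. It is quoted in [1, Theorem 2.3]. Sorted by method of proof, it says that $G$ is of one of three kinds.

**(D)** $G$ preserves one of the following distance-regular graphs of diameter three.

- A graph in the table of §3.1.
- The collinearity graph of a generalised hexagon of order $(s,t)$. The order is $(q,q)$ for the two parabolic actions of $G_2(q)$, including $G=G_2(2)$. It is $(q,q^3)$ or $(q^3,q)$ for ${}^3D_4(q)$. It is $(q,1)$ for $L_3(q)$ on flags, which includes $L_2(7)$ on the cosets of $D_8$.
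- One of the first nine graphs in Table 2.

**(N)** Either $G$ has diagonal type with $S=A_5^2$ and $\Omega=A_5$, or $G$ acts semilinearly on an orbit of nonsingular points of a space of type
$$U_n(3),\ U_n(4)\ (n\ge3),\qquad O_{2m+1}(5)\ (m\ge2),\qquad O^\pm_{2m}(4),\ O^\pm_{2m}(5)\ (m\ge3).$$
Besides the natural socles, this covers $(S,S\cap H)=(G_2(5),SU_3(5).2)$, $(Sp_6(4),G_2(4))$ and $(\Omega_7(5),G_2(5))$. These act on the minus points of $O_7(5)$ and on the spin modules $O_8^+(4)$ and $O_8^+(5)$, respectively (see [15]).

**(E)** The action is in Table 3. All orbitals are self-paired, except the two of valency 7 for $U_3(3)$.

For the actions in Tables 1 and 3 with $S$ simple, either $S$ or its normaliser in $\mathrm{Sym}(\Omega)$ has rank four. So the orbitals do not depend on the choice of $G$. For $S=L_2(8)^2$, the quotient $G/S$ is a cyclic subgroup of order 6 in $C_3\wr C_2$, and all such subgroups are conjugate.

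There are three non-diagonal orbitals. Hence $\Gamma$ or its complement is a single orbital, which is self-paired because $\Gamma$ is undirected. It remains to decide which single orbitals are strongly regular.

We use the following standard fact [8, §1.1]. A graph that is regular of valency $k$ is strongly regular exactly when its adjacency matrix has just two eigenvalues $\theta,\tau$ on $\mathbf 1^\perp$. In that case
$$\mu=k+\theta\tau,\qquad \lambda=\mu+\theta+\tau. \tag{1}$$
We allow $\mu=0$.

## 3. Case (D)

Let $X$ be distance-regular of diameter three, with eigenvalues $k>\theta_1>\theta_2>\theta_3$ and distance graphs $X_1,X_2,X_3$. If $G$ preserves $X$, these are its three orbitals. The graph $X_1$ is not strongly regular. Put
$$\sigma_{ij}=\theta_i+\theta_j-a_1+c_2\qquad(1\le i<j\le3).$$

**Lemma 1.** *$X_2$ is strongly regular if and only if some $\sigma_{ij}$ equals $c_2$. $X_3$ is strongly regular if and only if some $\sigma_{ij}$ equals $0$.*

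*Proof.* Let $A=A_1,A_2,A_3$ be the adjacency matrices. On $\mathbf 1^\perp$ we have $I+A+A_2+A_3=0$, so there
$$c_2A_2=A^2-a_1A-kI,\qquad -c_2A_3=A^2-(a_1-c_2)A-(k-c_2)I. \tag{2}$$
A polynomial $x^2-ax$ takes the same value at two distinct numbers exactly when their sum is $a$. ∎

When the test succeeds, (2) and (1) give the parameters.

### 3.1 Classical parameters

The following graphs have classical parameters $(3,b,\alpha,\beta)$ [7, §6.1]. We write $[j]=(q^j-1)/(q-1)$.

| $S$ | graph | $b$ | $\alpha+1$ | $\beta+1$ |
|---|---|---|---|---|
| $T^3$, $T$ simple of degree $d\ge5$ | Hamming $H(3,d)$ | $1$ | $1$ | $d$ |
| $A_n$, $n\ge7$ | Johnson $J(n,3)$ | $1$ | $2$ | $n-2$ |
| $PSp_6(q)$, $\Omega_7(q)$ | dual polar | $q$ | $1$ | $q+1$ |
| $P\Omega_8^-(q)$ | dual polar | $q$ | $1$ | $q^2+1$ |
| $U_6(q)$; $U_7(q)$ | dual polar | $q^2$ | $1$ | $q+1$; $q^3+1$ |
| $L_n(q)$, $n\ge6$ | Grassmann $J_q(n,3)$ | $q$ | $[2]$ | $[n-2]$ |
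| $P\Omega^+_{12}(q)$; $P\Omega^+_{14}(q)$ | half dual polar | $q^2$ | $[3]$ | $[6]$; $[8]$ |
| $E_7(q)$ | $E_{7,7}(q)$ | $q^4$ | $[5]$ | $[10]$ |

For such a graph, $a_1=\beta-1+\alpha b(b+1)$ and $c_2=(b+1)(\alpha+1)$. The eigenvalues are [7, §8.4]
$$\theta_1=(b+1)(\beta-\alpha)-1,\qquad \theta_2=\beta-c_2,\qquad \theta_3=-(b^2+b+1).$$
With $\delta=\beta+1-c_2$ this gives
$$\sigma_{12}=(b+1)(\delta+b),\qquad \sigma_{13}=b\delta,\qquad \sigma_{23}=-bc_2.$$
Here $\delta+b=b_2/b^2>0$. So $X_3$ is strongly regular exactly when $\delta=0$.

*Hamming graphs.* We have $c_2=2$ and $\sigma_{12}>\sigma_{13}=d-2\ge3$. There are no examples.

*Johnson graphs.* We have $c_2=4$, $\sigma_{12}=2(n-5)$ and $\sigma_{13}=n-6$. The examples are $X_2$ for $n=7$ and $n=10$, as in Table 1.

*Lie type.* The characteristic divides $b$, $\alpha$ and $\beta$. It therefore divides $\delta$ and every $\sigma_{ij}$, but not $c_2$. So $X_2$ is never strongly regular.

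In the last three rows, $\alpha+1=[j]$, $b=q^{j-1}$ and $\beta+1\ge[2j]=[j](q^j+1)$ for some $j$. Hence $\delta>0$. For dual polar graphs $\delta=\beta-b$, which vanishes just for $PSp_6(q)$ and $\Omega_7(q)$. These two actions coincide for even $q$. This gives the actions in cases 3 and 5.

### 3.2 Generalised hexagons

Here $s\ge2$, $a_1=s-1$ and $c_2=1$. The eigenvalues $\theta_i$ are $s-1\pm\sqrt{st}$ and $-t-1$ [7, §6.5]. The numbers $\sigma_{ij}$ are thus $s$ and $-t\pm\sqrt{st}$.

So $X_2$ is strongly regular exactly when $st=(t+1)^2$. This forces $t=1$ and $s=4$, which is the graph on the 105 flags of $PG(2,4)$.

Likewise $X_3$ is strongly regular exactly when $s=t$. This gives the actions in cases 4 and 6. When $3\mid q$, a graph automorphism of $G_2(q)$ interchanges the two.

The actions in cases 3 and 4 are those on the singular points of the spin module $O_8^+(q)$ and of $O_7(q)$. The complement of the polar graph is an invariant strongly regular graph, so it is $X_3$ or the complement of $X_3$. Its valency, $q^6$ or $q^5$ respectively, shows that it is $X_3$.

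### 3.3 Individual graphs

The arrays and eigenvalues in Table 2 are from [7]. By Lemma 1, the first nine rows give just the entries for $A_6$ and $U_3(5)$ in Table 1. The last two rows are needed in §4.

**Table 2.**

| $S,\ S\cap H$, or graph | intersection array | $\theta_1,\theta_2,\theta_3$ | $\sigma_{12},\sigma_{13},\sigma_{23}$ | strongly regular |
|---|---|---|---|---|
| $A_6,\ D_{10}$ | {5,4,2; 1,1,4} | 2, −1, −3 | 2, 0, −3 | $X_3$ |
| $L_2(19),\ A_5$ | {6,5,2; 1,1,3} | $\frac{3\pm\sqrt5}2$, −3 | 4, $\frac{-1\pm\sqrt5}2$ | none |
| $L_2(25),\ S_5$ | {10,6,4; 1,2,5} | 5, 0, −3 | 4, 1, −4 | none |
| $L_2(16),\ A_5$ | {12,10,3; 1,3,8} | 4, 0, −5 | 6, 1, −3 | none |
| $U_3(5),\ A_6.2$ | {12,6,5; 1,1,4} | 7, 2, −2 | 5, 1, −4 | $X_2$ |
| $M_{23},\ A_8$ | {15,14,12; 1,1,9} | 4, −3, −8 | 2, −3, −10 | none |
| $M_{24},\ 2^4{:}A_8$ | {30,28,24; 1,3,15} | 7, −3, −15 | 6, −6, −16 | none |
| $A_{12},\ A_{12}\cap(S_6\wr S_2)$ | {36,25,16; 1,4,18} | 14, 0, −6 | 8, 2, −12 | none |
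| $A_{14},\ A_{14}\cap(S_7\wr S_2)$ | {49,36,25; 1,4,9} | 23, 5, −5 | 20, 10, −8 | none |
| line graph of the Petersen graph | {4,2,1; 1,1,4} | 2, −1, −2 | 1, 0, −3 | $X_2,X_3$ |
| orthogonality on nonsingular points of $U_3(q)$, $q>2$ | $\{q^2-q,\,q^2-q-2,\,q+1;\ 1,1,q^2-2q\}$ | $q,-1,-q$ | $q-1,\,0,\,-q-1$ | $X_3$ |

## 4. Case (N)

### 4.1 The diagonal action

Join $x,y\in A_5$ when $xy^{-1}$ has order $r$. For $r=2,3,5$ this gives the three orbitals of the diagonal action. Their eigenvalues are $\sum\chi(g)/\chi(1)$, summed over the elements $g$ of order $r$. For the irreducible characters $\chi$ of degrees $3,4,5$ they are
$$r=2:\ -5,\,0,\,3;\qquad r=3:\ 0,\,5,\,-4;\qquad r=5:\ 4,\,-6,\,0.$$
So none of these graphs is strongly regular.

### 4.2 Reduction to a subspace

Let $V$ be one of the spaces in (N), over the field $F$.

- In the unitary case, $F=\mathbb F_{q^2}$, $(x,y)$ is the hermitian form, and $Q(x)=(x,x)$.
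- In the orthogonal case, $F=\mathbb F_q$, $Q$ is the quadratic form, and $(x,y)=Q(x+y)-Q(x)-Q(y)$.

Call $x$ a *unit vector* if $Q(x)=1$. Scale $Q$ so that $\Omega$ is the set of points spanned by unit vectors. Each point contains $u$ unit vectors, where $u$ is the number of scalars that preserve $Q$.

Under multiplication by these scalars and under field automorphisms, $F$ splits into three classes:

- in the unitary case, the elements of norm $0$, those of norm $1$, and the rest;
- in the orthogonal case with $q=5$, the sets $\{0\}$, $\{\pm1\}$, $\{\pm2\}$;
- in the orthogonal case with $q=4$, the sets $\{0\}$, $\{1\}$, $\mathbb F_4\setminus\mathbb F_2$.

For a class $C$ and a nondegenerate subspace $Y\le V$, let $\Gamma_C(Y)$ be the graph on the points of $\Omega$ in $Y$ in which distinct points are adjacent when their unit vectors have inner product in $C$.

Each element of $G$ is induced by a semilinear map that, after scaling, preserves the forms up to a field automorphism. So $G$ preserves each $\Gamma_C(V)$.

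**Lemma 2.** *Let $V=Y\perp W$, with $\dim W$ even in the orthogonal case. Suppose that each of the three graphs on $Y$ has an edge. Then the graphs $\Gamma_C(V)$ are the orbitals of $G$. Moreover, $\Gamma_C(V)$ is strongly regular if and only if all non-adjacent pairs in $\Gamma_C(Y)$ have the same number of common neighbours.*

*Proof.* The three graphs on $V$ are invariant and have edges, so they are the orbitals.

Over $\mathbb F_q$, the space $W$ is a nondegenerate quadratic space of even dimension, say $2h$. Hence $Q$ takes every nonzero value on $W$ the same number $N$ of times, and takes the value zero $N\pm q^h$ times.

Let $x,y\in Y$ be unit vectors spanning distinct non-adjacent points. Let $\mu_Y$ and $\mu_V$ be their numbers of common neighbours in the two graphs. As $x$ and $y$ are independent, the set
$$B=\{z\in Y:\ (z,x)\in C,\ (z,y)\in C\}$$
has size $|C|^2|Y|/|F|^2$, whichever pair was chosen.

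The unit vectors of the common neighbours in $V$ are the vectors $z+z'$ with $z\in B$, $z'\in W$ and $Q(z')=1-Q(z)$. None of these spans $\langle x\rangle$ or $\langle y\rangle$, because $(x,y)\notin C$. Exactly $u\mu_Y$ vectors $z\in B$ have $Q(z)=1$. Therefore
$$u\mu_V=N|B|\pm q^h\,u\mu_Y.$$
So $\mu_V$ is constant on these pairs exactly when $\mu_Y$ is. Every orbital contains a pair from $Y$, and the lemma follows. ∎

### 4.3 Three choices of $Y$

**Even-dimensional orthogonal spaces.** Take $Y=M_2(\mathbb F_q)$ with $Q=\det$. This is a sum of two hyperbolic planes, so it embeds in $V$.

The vertices are the elements of $L_2(q)$, which is $A_5$ for both $q=4$ and $q=5$. The inner product of unit vectors is $\operatorname{tr}(xy^{-1})$, and the three classes of traces correspond to the element orders $2,3,5$. So the graphs on $Y$ are those of §4.1, and there are no examples.

**Odd-dimensional orthogonal spaces.** Take for $Y$ the matrices of trace zero in $M_2(\mathbb F_5)$. This space embeds in $V$, because in odd characteristic a nondegenerate quadratic space over a finite field embeds in every one of larger dimension.

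The vertices are now the 15 involutions $(ab)(cd)$ of $A_5$. Identify them with the edges $\{ab,cd\}$ of the Petersen graph. Products of order $3,5,2$ correspond to distances $1,2,3$ in its line graph.

By Table 2, exactly the orders 5 and 2 give strongly regular graphs. These mean $(x,y)=\pm2$ and $(x,y)=0$, that is, tangency and orthogonality. This gives case 2. It also gives the two entries for $G_2(5)$ in Table 1, which are $NO_7^{-,\perp}(5)$ and $NO_7^-(5)$.

**Unitary spaces.** Take $\dim Y=3$, and let $X$ be the orthogonality graph in the last row of Table 2 [7, §12.4]. Distinct points $\langle x\rangle,\langle y\rangle$ are at distance at most two in $X$ exactly when $\langle x,y\rangle^\perp$ is nonsingular. So $X_3$ is the tangency graph, and the three graphs on $Y$ are $X_1,X_2,X_3$. Only $X_3$ is strongly regular. This gives case 1.

## 5. Case (E)

Put $w=v-1$. As $G$ has rank four, $\mathbf 1^\perp$ is a sum of three inequivalent irreducible complex $G$-modules, say of dimensions $f_1,f_2,f_3$. Every orbital matrix acts as a scalar on each of them.

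**Lemma 3.** *If an orbital of valency $k$ is strongly regular, then its eigenvalues $\theta,\tau$ on $\mathbf 1^\perp$ have multiplicities $f\in\{f_1,f_2,f_3\}$ and $g=w-f$, and*
$$k+f\theta+g\tau=0,\qquad fg(\theta-\tau)^2=vk(w-k). \tag{3}$$
*If $f\ne g$, then $\theta$ and $\tau$ are integers.*

*Proof.* One of the two eigenspaces is a single irreducible module. The traces of $A$ and $A^2$ give $f\theta+g\tau=-k$ and $f\theta^2+g\tau^2=k(v-k)$. Multiply the second equation by $w$ and subtract the square of the first to obtain (3). Finally, eigenvalues are algebraic integers, and conjugate eigenvalues have equal multiplicities. ∎

### 5.1 The candidates

Table 3 lists the actions, with their subdegrees $k_i$ and the degrees $f_j$ for $G$. These are standard data: see the Atlas and its online version [9], Praeger and Soicher [17], and the library of primitive groups [10]. For $G_2(q)$ see also [6, 15], and for ${}^2E_6(2)$ see [14]. In the action $M_{12}$(a) the subgroup $L_2(11)$ lies in $M_{11}$; in $M_{12}$(b) it is maximal.

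By (3), the numbers $vk(w-k)$ and $f(w-f)$ must have the same squarefree part. The last two columns list these squarefree parts, with coincidences in bold.

**Table 3.**

| $S,\ S\cap H$ | $v$ | $k_i$ | $f_j$ | part of $vk_i(w-k_i)$ | part of $f_j(w-f_j)$ |
|---|---|---|---|---|---|
| $L_2(8)^2,\ D_{18}^2$ | 784 | 54, 243, 486 | 54, 243, 486 | **6**, **5**, **22** | **6**, **5**, **22** |
| $L_2(8),\ D_{18}$ | 28 | 9, 9, 9 | 9, 9, 9 | 14, 14, 14 | 2, 2, 2 |
| $L_2(16),\ D_{34}$ | 120 | 17, 34, 68 | 17, 34, 68 | 5, **3**, **10** | 6, **10**, **3** |
| $L_2(32),\ D_{66}$ | 496 | 165, 165, 165 | 165, 165, 165 | 62, 62, 62 | 2, 2, 2 |
| $L_3(4),\ L_3(2)$ | 120 | 21, 42, 56 | 20, 35, 64 | 35, **55**, **15** | **55**, **15**, **55** |
| $U_3(3),\ L_2(7)$ | 36 | 7, 7, 21 | 7, 7, 21 | –, –, **6** | 1, 1, **6** |
| $U_6(2),\ Sp_6(2)$ | 6336 | 315, 2240, 3780 | 252, 1155, 4928 | 473, 143, 2409 | 869, 1221, 2211 |
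| $\Omega_7(3),\ Sp_6(2)$ | 3159 | 288, 630, 2240 | 168, 260, 2730 | 55965, 107835, 15470 | 31395, 20930, 292110 |
| $\Omega_8^+(2),\ A_9$ | 960 | 84, 315, 560 | 84, 175, 700 | 1, 69, 19 | 15, 7, 37 |
| $P\Omega_8^+(3),\ \Omega_8^+(2)$ | 28431 | 2880, 3150, 22400 | 780, 9450, 18200 | **199290**, **215670**, 91455 | **215670**, **199290**, 465465 |
| $G_2(3),\ SL_3(3).2$ | 378 | 52, 117, 208 | 91, 104, 182 | **42**, **210**, 546 | 154, **42**, **210** |
| $G_2(4),\ SL_3(4).2$ | 2080 | 126, 945, 1008 | 350, 364, 1365 | 2015, 39, **2210** | 494, 65, **2210** |
| $G_2(8),\ SL_3(8).2$ | 131328 | 1022, 32193, 98112 | 7884, 11096, 112347 | 3230, 77406, **1235** | 5073, 6954, **1235** |
| ${}^2F_4(2)',\ L_3(3).2$ | 1600 | 312, 351, 936 | 351, 624, 624 | 66, **2**, 102 | **2**, 1, 1 |
| ${}^2E_6(2),\ F_4(2)$ | 23113728 | 69615, 6336512, 16707600 | 48620, 2909907, 20155200 | 165, 755535, 865469 | 5740185, 682385, 763059 |
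| $A_{12},\ M_{12}$ | 2520 | 440, 495, 1584 | 132, 462, 1925 | 3, 161, 238 | 651, 7854, 42 |
| $M_{11},\ S_5$ | 66 | 15, 20, 30 | 10, 11, 44 | 55, **66**, 77 | 22, **66**, 231 |
| $M_{12}$(a), $L_2(11)$ | 144 | 22, 55, 66 | 22, 55, 66 | **22**, **10**, **42** | **22**, **10**, **42** |
| $M_{12}$(b), $L_2(11)$ | 144 | 22, 55, 66 | 32, 45, 66 | 22, **10**, **42** | 222, **10**, **42** |
| $M_{22},\ 2^4{:}S_5$ | 231 | 30, 40, 160 | 21, 55, 154 | **385**, **4389**, 33 | **4389**, **385**, 2926 |
| $M_{23},\ M_{11}$ | 1288 | 165, 330, 792 | 22, 230, 1035 | 13685, 23345, **805** | 230, 243110, **805** |
| $M_{24},\ 2^6{:}3.S_6$ | 1771 | 90, 240, 1440 | 252, 483, 1035 | 1518, 180642, 483 | 10626, 69069, 69 |
| $J_2,\ 3.PGL_2(9)$ | 280 | 36, 108, 135 | 63, 90, 126 | **210**, 3990, **42** | **42**, **210**, 238 |
| $McL,\ M_{22}$ | 2025 | 330, 462, 1232 | 22, 252, 1750 | 1155, 1491, 14 | 91, 3101, 4795 |
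| $He,\ Sp_4(4){:}2$ | 2058 | 272, 425, 1360 | 102, 680, 1275 | **10**, 7, 8610 | 690, **10**, 138 |
| $Fi_{22},\ \Omega_8^+(2){:}S_3$ | 61776 | 1575, 22400, 37800 | 3080, 13650, 45045 | **36894**, **858**, 39182 | **36894**, **858**, 68354 |
| $Co_1,\ Co_2$ | 98280 | 4600, 46575, 47104 | 299, 17250, 80730 | 5559645, 383565, 121485 | 13845, 105690, 297570 |

No $f_j$ equals $w/2$, so $\theta$ and $\tau$ must be integers. This removes $(k,f)=(42,64)$ for $L_3(4)$, $(55,45)$ for $M_{12}$(b), and $(272,680)$ for $He$. In these cases $|\theta-\tau|$ would be $21/2$, $88/7$ and $98/3$.

For every other coincidence, (3) has one integer solution:

| $S$ | $(k,f;\ \theta,\tau)$ |
|---|---|
| $L_2(8)^2$ | (54, 54; 26, −2), (243, 243; 19, −9), (486, 486; 10, −18) |
| $L_2(16)$ | (68, 34; 8, −4), (34, 68; 4, −6)† |
| $L_3(4)$ | (42, 20; −12, 2), (56, 35; 8, −4)† |
| $U_3(3)$ | (21, 21; −3, 3) |
| $P\Omega_8^+(3)$ | (2880, 9450; 72, −36), (3150, 780; 315, −9) |
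| $G_2(3)$ | (117, 182; 9, −9), (52, 104; −11, 4)† |
| $G_2(4)$ | (1008, 1365; 16, −32) |
| $G_2(8)$ | (98112, 112347; 64, −384) |
| ${}^2F_4(2)'$ | (351, 351; 31, −9) |
| $M_{11}$ | (20, 11; 8, −2) |
| $M_{12}$(a) | (22, 22; 10, −2), (55, 55; 7, −5), (66, 66; 6, −6) |
| $M_{12}$(b) | (66, 66; 6, −6) |
| $M_{22}$ | (30, 55; 9, −3), (40, 21; 18, −2) |
| $M_{23}$ | (792, 1035; 8, −36) |
| $J_2$ | (36, 90; 8, −4), (135, 63; 15, −5) |
| $Fi_{22}$ | (1575, 3080; 171, −9), (22400, 13650; 224, −64) |

By (1), the unmarked candidates give exactly the remaining entries of Table 1. We show that they are strongly regular and that the three marked † are not.

### 5.2 The unmarked candidates

Most are familiar graphs with their usual groups, all described in [8]:

- the $28\times28$ and $12\times12$ grids, for $L_2(8)^2$ and $M_{12}$(a);
- the triangular graphs $T(12)$ and $T(22)$, for $M_{11}$ and $M_{22}$;
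- the complements of $NO_5^-(4)$ and $NO_7^+(q)$, for $L_2(16)$ and $G_2(q)$;
- the rank three graphs of $U_3(3).2$ and $M_{24}$, on 36 and 1288 vertices;
- the graph on 120 Baer subplanes of $PG(2,4)$, the Cameron graph on 231 vertices, the two $J_2$ graphs on 280 vertices, and Mathon's graph of valency 243.

Nine candidates remain. For seven of them the trace equations force the predicted spectrum, as follows.

Write the true eigenvalues of the orbital as $\theta-s$, $\tau+x$, $\tau+y$, on the constituents of dimensions $f,f',f''$. The true and the predicted spectra have the same sum and the same sum of squares. Therefore
$$f'x+f''y=fs,\qquad f'x^2+f''y^2=fs\,\bigl(2(\theta-\tau)-s\bigr).$$
If $s=0$, then $x=y=0$ and the graph is strongly regular. In general, put $e=x-y$. Multiplying the second equation by $g$ and subtracting the square of the first gives
$$f'f''e^2=fs\,\bigl(2g(\theta-\tau)-ws\bigr). \tag{4}$$

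Galois conjugation permutes the constituents and preserves their dimensions. So $s$ and $e$ are integers when $f,f',f''$ are distinct. For ${}^2F_4(2)'$, the two characters of degree 624 have field $\mathbb Q(\sqrt3)$ [9]. There $s$ is an integer, and $e^2$ is an integer that is a square or three times a square.

In each row below, (4) has the form $ae^2=bs(c-ds)$ with $\gcd(a,c)$ prime to $bd$. Hence $0\le s\le c/d$, and $\gcd(a,c)$ divides $s^2$. This makes $s$ a multiple of the number $M$ shown.

| $S$, $k$ | equation (4) | $M$ | $e^2$ for $s=M,2M,\dots$ |
|---|---|---|---|
| $M_{12}$(a), 55 | $12e^2=5s(192-13s)$ | 6 | 285, 180 |
| $M_{12}$(b), 66 | $240e^2=121s(168-13s)$ | 12 | 363/5 |
| ${}^2F_4(2)'$, 351 | $256e^2=9s(2560-41s)$ | 16 | 1071, 1404, 999 |
| $P\Omega_8^+(3)$, 2880 | $1352e^2=9s(409968-2843s)$ | 52 | 90738, 79128 |
| $P\Omega_8^+(3)$, 3150 | $22050e^2=s(1791720-2843s)$ | 210 | 11378, 11384, 18 |
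| $Fi_{22}$, 1575 | $4563e^2=4s(120744-353s)$ | 117 | 8148, 7824 |
| $Fi_{22}$, 22400 | $1452e^2=25s(158400-353s)$ | 66 | 153525, 254100, 301725, 296400, 238125, 126900 |

No entry in the last column is a square or three times a square. So $s=0$ in all seven cases.

For the last two candidates, use the fact that the three orbital matrices sum to $-I$ on $\mathbf 1^\perp$. The orbital of valency 486 for $L_2(8)^2$ then has eigenvalues $-18,-18,10$. The orbital of valency 66 for $M_{12}$(a) has eigenvalues $-6,-6,6$. Both are strongly regular.

### 5.3 The marked candidates

Distinct self-paired orbitals have matrices satisfying $\operatorname{tr}(AA')=0$. For $L_3(4)$ and $G_2(3)$, take the marked candidate together with the unmarked graph. The predicted spectra give the traces
$$42\cdot56+20(-12)(-4)+35\cdot2\cdot8+64\cdot2\,(-4)=3360,$$
$$117\cdot52+91(-9)\,4+104(-9)(-11)+182\cdot9\cdot4=19656.$$
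So these two candidates fail.

For $L_2(16)$ the candidate would have $\mu=10$. Realise $\Omega$ as the 120 anisotropic quadratic forms on $\mathbb F_{16}^2$ with a given polar form $(\ ,\ )$. Fix $Q\in\Omega$. Every other form is $Q_z=Q+(z,\cdot)^2$ for a unique nonzero $z$. The pair $Q,Q_z$ is in the orbital of valency 34 exactly when $Q(z)\in\mathbb F_4\setminus\mathbb F_2$.

Choose $y$ with $Q(y)=1$. Since $1$ has absolute trace zero, $Q_y$ lies in $\Omega$, and it is not adjacent to $Q$. Let $Q_z$ be a common neighbour, and put $t=(y,z)$. Then both
$$Q(z)\quad\text{and}\quad Q_y(y+z)=1+Q(z)+t+t^2$$
lie in $\mathbb F_4\setminus\mathbb F_2$. So $t+t^2\in\mathbb F_2$, and hence $t\in\mathbb F_4$.

If $y,z$ were a basis, $Q$ would have coefficients in $\mathbb F_4$ in that basis, and so would be isotropic over $\mathbb F_{16}$. Thus $z$ is a multiple of $y$, which leaves at most two choices. This contradicts $\mu=10$.

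### 5.4 Multiplicities

Each pair $(S,S\cap H)$ in Table 1 determines one action up to isomorphism, except that $M_{12}$ has two. In each action, the orbitals found are determined by their valencies. So each parameter set gives one graph, except that $(144,66,30,30)$ arises in both actions of $M_{12}$.

Suppose these two graphs were isomorphic. The automorphism group would then contain $M_{12}.2$ in both actions. The 77-dimensional eigenspace splits into irreducibles as $22+55$ under one action and as $32+45$ under the other. It would therefore be irreducible under the full group, as is the 66-dimensional eigenspace. The full group would have rank three. But no rank three graph has parameters $(144,66,30,30)$ [8, Table 11.8].

So the two graphs are not isomorphic, and the Theorem is proved. ∎

## References

1. W. H. Allen, *Strongly regular graphs of rank four*, arXiv:2510.25410.
2. W. H. Allen, PhD thesis, Imperial College London, Chapter 1 (as cited in [1]).
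3. E. Bannai, Maximal subgroups of low rank of finite symmetric and alternating groups, *J. Fac. Sci. Univ. Tokyo Sect. IA* 18 (1972).
4. E. Bannai, H. Shen and S.-Y. Song, Character tables of the association schemes of finite orthogonal groups acting on the nonisotropic points, *J. Combin. Theory Ser. A* 54 (1990).
5. E. Bannai, H. Shen, S.-Y. Song and H. Wei, Character tables of certain association schemes coming from finite unitary and symplectic groups, *J. Algebra* 144 (1991).
6. E. Bannai, S.-Y. Song and H. Yamada, Character tables of the association schemes coming from the action of $G_2(q)$ on hyperplanes of type $O_6^\epsilon(q)$, *J. Appl. Math. Comput.* (2008).
7. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
8. A. E. Brouwer and H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022.
9. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985; R. A. Wilson et al., *Atlas of Finite Group Representations*, version 3, online.
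10. H. J. Coutts, M. Quick and C. M. Roney-Dougal, The primitive permutation groups of degree less than 4096, *Comm. Algebra* 39 (2011).
11. D. Crnković, S. Rukavina and A. Švob, *On some distance-regular graphs with many vertices*, arXiv:1809.10197.
12. H. Cuypers, *Low rank permutation representations of the finite groups of Lie type*, part of PhD thesis, Utrecht, 1989.
13. J. S. Frame, The double cosets of a finite group, *Bull. Amer. Math. Soc.* 47 (1941).
14. R. Lawther, Folding actions, *Bull. London Math. Soc.* 25 (1993).
15. M. W. Liebeck, C. E. Praeger and J. Saxl, Primitive permutation groups with a common suborbit, and edge-transitive graphs, *Proc. London Math. Soc.* 84 (2002).
16. M. Muzychuk and P. Spiga, Finite primitive groups of small rank: symmetric and sporadic groups, *J. Algebraic Combin.* 52 (2020).
17. C. E. Praeger and L. H. Soicher, *Low Rank Representations and Graphs for Sporadic Groups*, Cambridge University Press, 1997.
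18. A. K. Vauhkonen, *Finite primitive permutation groups of rank 4*, PhD thesis, Imperial College London, 1993.
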